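# A short proof that integer-valued polynomials on Krull domains realize every multiset of lengths

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $D$ be a Krull domain having a prime element with finite residue field. Fadinger and Windisch proved that every finite nonempty multiset of integers greater than $1$ is the multiset of factorization lengths of some integer-valued polynomial on $D$. We give a short, explicit proof in which the combinatorics reduces to one linear inequality. The proof works for any height-one prime ideal of finite index, principal or not. It therefore covers every Krull domain with $\operatorname{Int}(D)\ne D[X]$.

## 1. Introduction

For a domain $D$ with quotient field $K$, let
$$\operatorname{Int}(D)=\{f\in K[X] : f(D)\subseteq D\}.$$
The units of this ring are the units of $D$. A *factorization* of an element is an expression of it as a product of irreducible elements, and its *length* is the number of factors. Two factorizations are *essentially the same* if they agree up to order and associates, and *essentially different* otherwise.

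**Theorem.** *Let $D$ be a Krull domain with a height-one prime ideal $\mathfrak p$ such that $D/\mathfrak p$ is finite. Let $k\ge1$ and $2\le n_1\le\dots\le n_k$ be integers. Then some $H\in\operatorname{Int}(D)$ has exactly $k$ essentially different factorizations in $\operatorname{Int}(D)$, and their lengths are $n_1,\dots,n_k$.*

### Previous results

This conclusion was proved

- for $D=\mathbb Z$, by Frisch [5];
- for Dedekind domains with infinitely many maximal ideals, all of finite index, by Frisch, Nakato and Rissner [6];
- for a class of discrete valuation domains that includes those of global fields, by Fadinger, Frisch and Windisch [3];
- for Krull domains with a prime element $\pi$ such that $D/\pi D$ is finite, by Fadinger and Windisch [4].

The last result is the case $\mathfrak p=\pi D$ of the Theorem. It covers all discrete valuation domains with finite residue field, and so answers Problem 39 of [2].

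The method of [5, 6], recently adapted in [7] to polynomials that are integer-valued on a prime ideal, needs primes of arbitrarily large finite index. It does not apply to discrete valuation domains. We know of no earlier proof of the Fadinger–Windisch theorem other than the one in [4], which relies on the combinatorics of [3].

### What is new

We replace each of the main steps of [4] by a simpler one. Put $q=|D/\mathfrak p|$.

| Task | Proof in [4] | Proof here |
|---|---|---|
| Prescribing the lengths | $q$ generic arrays of format $n_1\times\dots\times n_k$, obtained from a lemma on hyperplanes in grids, induction on $k$, and avoidance of subspaces | One inequality with explicit weights |
| Controlling the primes other than $\mathfrak p$ | Finiteness of the set of primes of bounded index, approximation at those primes, and a degree bound at the rest | Every factor has constant term $1$ |
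| Irreducibility over $K$ | Newton polygons | Taking a norm |
| Listing the factorizations | A correspondence with $q$-tuples of ordered partitions of a grid | Only one factor has a denominator, and it determines the others |

We also remove the hypothesis that $\mathfrak p$ is principal, so the Theorem contains all four results listed above.

The idea is to build $H$ from polynomials irreducible over $K$, only one of which lies outside $D[X]$. A factorization of $H$ then amounts to removing a maximal collection of the other polynomials while keeping the remaining product integer-valued. We arrange that this is a knapsack problem with $k$ heavy items and some identical items of weight $1$. No two heavy items fit together, and the $i$-th leaves room for exactly $n_i-2$ light ones.

Factorizations in which one irreducible element carries the whole denominator come from Frisch [5, Lemma 4 and Theorem 9]. The use of irreducible polynomials with prescribed valuations on residue classes comes from [3, 4]. The norm argument in Lemma 2 is the classical one for binomials of prime degree. We use no result of [3]–[7].

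## 2. Notation and two lemmas

Let $v$ be the $\mathfrak p$-adic valuation of $K$, with value group $\mathbb Z$. All congruences are modulo $\mathfrak p$. The finite domain $D/\mathfrak p$ is a field.

Fix $\pi\in D$ and $t\in K$ such that $v(\pi)=1$, $v(t)=-1$, and
$$D=\{x\in D[t] : v(x)\ge0\}.\tag{1}$$
If $\mathfrak p$ is principal, as in [4], take a generator $\pi$ and put $t=1/\pi$.

In general, this choice uses two standard facts about Krull domains [8, §12]. First, $D$ is the set of elements of $K$ with nonnegative valuation at every height-one prime. Second, for each integer $n$ some element of $K$ has valuation $n$ at $\mathfrak p$ and nonnegative valuation at all other height-one primes. Taking $n=1$ and $n=-1$ gives $\pi$ and $t$, and (1) follows from the first fact.

**Lemma 1.** *Let $f_1,\dots,f_n$ be irreducible in $K[X]$ with constant term $1$. Suppose that $f_1\cdots f_n=h_1\cdots h_\ell$ with all $h_j\in\operatorname{Int}(D)$. Then, after multiplying the $h_j$ by units of $D$, we have $h_j=\prod_{i\in I_j}f_i$, where $\{1,\dots,n\}$ is the disjoint union of $I_1,\dots,I_\ell$.*

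*Proof.* The elements $h_j(0)\in D$ have product $1$, so they are units. Replace $h_j$ by $h_j/h_j(0)$. Unique factorization in $K[X]$ gives the claim up to scalars, and these scalars equal $1$ because all constant terms are $1$. ∎

We call the products $\prod_{i\in I}f_i$ *subproducts* of $f_1\cdots f_n$. They have constant term $1$, so associated subproducts are equal. Only the empty subproduct is a unit.

**Lemma 2.** *Let $N$ be a prime number, $r\in D$, and $c\in K^\times$ with $0<|v(c)|<N$. Put*
$$F_{r,c}=(1-rX)^N-cX^N.$$

*(a) $F_{r,c}$ has constant term $1$ and is irreducible in $K[X]$.*

*(b) If $v(c)>0$ and $a\in D$, then $v(F_{r,c}(a))$ equals $v(c)$ when $ra\equiv1$, and equals $0$ otherwise.*

*Proof.* (a) Clearly $F_{r,c}(0)=1$. Since $N\nmid v(c)$, we have $c\ne(-r)^N$, so $F_{r,c}$ has degree $N$. Let $\alpha$ be a root, and put $n=[K(\alpha):K]\le N$. Then $c=(\alpha^{-1}-r)^N$. Taking norms from $K(\alpha)$ to $K$ shows that $c^n$ is an $N$-th power in $K$. Hence $N\mid n\,v(c)$, and so $n=N$.

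(b) If $ra\equiv1$, then $v(ca^N)=v(c)<N\le v((1-ra)^N)$. Otherwise $v((1-ra)^N)=0<v(ca^N)$. In both cases the valuation of the difference is the smaller of the two valuations. ∎

## 3. Proof of the Theorem

If $k=1$, then $H=(1-X)^{n_1}$ works by Lemma 1. Assume $k\ge2$.

### Step 1. The polynomial $H$

Put
$$m_i=n_i-2,\qquad m=m_k,\qquad B=2m+1,\qquad d_i=B-m_i,\qquad e=d_1+\dots+d_{k-1}.$$
Then
$$e\ge d_1\ge\dots\ge d_k=m+1\qquad\text{and}\qquad m+d_1+\dots+d_k=e+B.\tag{2}$$
Choose a prime number $N>e$. Let $R\subseteq D$ be a set of representatives of the residue classes other than $0$ and $1$. This set is finite, and it is empty if $q=2$. Define
$$
\begin{aligned}
P&=F_{0,\,t^e}=1-t^eX^N, &\qquad g_r&=F_{r,\,\pi^e}\quad(r\in R),\\
u&=F_{1,\,\pi}, &\qquad b_i&=F_{1,\,\pi^{d_i}(1+\pi^i)}\quad(1\le i\le k),
\end{aligned}
$$
and let
$$H=P\cdot\prod_{r\in R}g_r\cdot u^m\,b_1\cdots b_k.\tag{3}$$

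We call $P,g_r,u,b_i$ the *blocks*. By Lemma 2(a), they are irreducible in $K[X]$ and have constant term $1$. All of them except $P$ lie in $D[X]$.

The following table gives the valuation of each block at $a\in D$. The row for $P$ follows from $N>e>0$, and the rows for the other blocks follow from Lemma 2(b). The row for $H$ is obtained by adding and using (2).

| | $a\equiv0$ | $a\equiv1$ | $sa\equiv1$, where $s\in R$ |
|---|:---:|:---:|:---:|
| $P$ | $0$ | $-e$ | $-e$ |
| $g_r$ | $0$ | $0$ | $e$ if $r=s$, otherwise $0$ |
| $u$ | $0$ | $1$ | $0$ |
| $b_i$ | $0$ | $d_i$ | $0$ |
| $H$ | $0$ | $B$ | $0$ |

Since $D/\mathfrak p$ is a field, the columns cover every $a\in D$, and every $s\in R$ occurs.

The blocks are pairwise distinct. For two blocks among $u,b_1,\dots,b_k$, this holds because their parameters $c$ differ; that is the only purpose of the factor $1+\pi^i$. Every other pair is distinguished by the table.

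### Step 2. The integer-valued subproducts

A subproduct of (3) that does not contain $P$ lies in $D[X]$. A subproduct that contains $P$ has the form $H/w$, where $w$ is a subproduct not containing $P$. Call such a $w$ *removable* if $H/w\in\operatorname{Int}(D)$.

The coefficients of $H/w$ lie in $D[t]$. By (1), therefore, $w$ is removable if and only if $v(w(a))\le v(H(a))$ for all $a\in D$. The first column of the table imposes no condition. The last column says that $w$ contains no $g_r$, so that $w=u^j\prod_{i\in I}b_i$ with $0\le j\le m$ and $I\subseteq\{1,\dots,k\}$. The middle column says that
$$j+\sum_{i\in I}d_i\le B.\tag{4}$$

Any two of the $d_i$ have sum at least $2m+2>B$, so (4) forces $|I|\le1$. For $I=\{i\}$, it says that $j\le m_i$. For $I=\emptyset$, it always holds. The removable subproducts are thus exactly
$$u^j\quad(0\le j\le m_k)\qquad\text{and}\qquad b_iu^j\quad(1\le i\le k,\ \ 0\le j\le m_i).$$
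In particular $w=1$ is removable, so $H\in\operatorname{Int}(D)$. The removable subproducts that are maximal under divisibility are
$$w_i=b_iu^{m_i}\qquad(1\le i\le k).$$

### Step 3. The factorizations

By Lemma 1, in decomposing $H$ or any of its integer-valued subproducts, we need only consider factors that are subproducts.

A subproduct without $P$ is irreducible in $\operatorname{Int}(D)$ if and only if it is a single block, because each of its blocks lies in $D[X]$.

Now let $w$ be removable. If $H/w$ is a product of two nonempty integer-valued subproducts, then the one containing $P$ is $H/w'$ for some removable proper multiple $w'$ of $w$. Conversely, any such $w'$ gives a decomposition $H/w=(H/w')\cdot(w'/w)$ into two nonunits. Hence $H/w$ is irreducible if and only if $w$ is one of $w_1,\dots,w_k$.

In a factorization of $H$, exactly one factor contains $P$. That factor is some $H/w_i$, and the other factors must be the individual blocks of $w_i$. Up to order and associates, the factorizations of $H$ are therefore exactly
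$$H=\frac{H}{w_i}\cdot b_i\cdot\underbrace{u\cdots u}_{n_i-2}\qquad(1\le i\le k).$$
The $i$-th has length $n_i$. They are pairwise essentially different, because $b_i$ appears as a factor only in the $i$-th. ∎

## 4. An example and consequences

**Example.** Let $D$ be $\mathbb Z$, $\mathbb Z_{(2)}$ or the ring of $2$-adic integers. Take $\pi=2$, $t=1/2$ and $(n_1,n_2)=(2,3)$. Then $B=e=d_1=3$ and $d_2=2$. With $N=5$, the blocks are
$$P=1-\tfrac18X^5,\quad u=(1-X)^5-2X^5,\quad b_1=(1-X)^5-24X^5,\quad b_2=(1-X)^5-20X^5.$$
Their $2$-adic valuations are $-3,1,3,2$ at odd arguments and $0$ at even arguments. The two factorizations of $H$ are
$$H=(Pub_2)\cdot b_1=(Pb_1)\cdot b_2\cdot u.$$

**Corollary.** *For every Krull domain $D$, either $\operatorname{Int}(D)=D[X]$, or every finite nonempty multiset of integers greater than $1$ is the multiset of factorization lengths of an element of $\operatorname{Int}(D)$.*

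*Proof.* If every height-one prime of a Krull domain $D$ has infinite residue field, then $\operatorname{Int}(D)=D[X]$ by [1, Corollary I.3.15]. Otherwise the Theorem applies. ∎

In [4] this alternative was obtained for unique factorization domains.

**The size of $H$.** For $k\ge2$, the polynomial (3) is a product of $q+k+n_k-3$ blocks, each of degree $N$. By Bertrand's postulate we may take $N\le2e<4kn_k$, which gives
$$\deg H<4kn_k\,(q+k+n_k).$$
The polynomial constructed in [4] has $q\,n_1\cdots n_k\ge 2^kq$ irreducible factors over $K$.

**Other domains.** The Krull hypothesis was used only to obtain $v$, $\pi$ and $t$ satisfying (1). The proof therefore also applies to any domain $D$ with a prime element $\pi$ such that $D/\pi D$ is finite and $\bigcap_{n}\pi^nD=0$. One takes the $\pi$-adic valuation and $t=1/\pi$.

## References

1. P.-J. Cahen and J.-L. Chabert, *Integer-Valued Polynomials*, Mathematical Surveys and Monographs 48, American Mathematical Society, 1997.
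2. P.-J. Cahen, M. Fontana, S. Frisch and S. Glaz, *Open problems in commutative ring theory*, in: Commutative Algebra, Springer, 2014.
3. V. Fadinger, S. Frisch and D. Windisch, *Integer-valued polynomials on valuation rings of global fields with prescribed lengths of factorizations*, Monatsh. Math. (2023); arXiv:2206.11003.
4. V. Fadinger and D. Windisch, *Lengths of factorizations of integer-valued polynomials on Krull domains with prime elements*, Arch. Math. (2024); arXiv:2308.14535.
5. S. Frisch, *A construction of integer-valued polynomials with prescribed sets of lengths of factorizations*, Monatsh. Math. 171 (2013); arXiv:1112.5753.
6. S. Frisch, S. Nakato and R. Rissner, *Sets of lengths of factorizations of integer-valued polynomials on Dedekind domains with finite residue fields*, J. Algebra 528 (2019); arXiv:1710.06783.
7. Z. Kansiime, S. Luambano, S. Nakato, H. Nalule and Y. Ndayikunda, *Sets of lengths of integer-valued polynomials on prime ideals of principal ideal domains*, arXiv:2601.03246 (2026).
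8. H. Matsumura, *Commutative Ring Theory*, Cambridge Studies in Advanced Mathematics 8, Cambridge University Press, 1986.
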